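\documentclass[11pt,a4paper,reqno,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\dot{\mathcal H}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Magnetic weak dispersion without multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the Morawetz and smoothing estimates of
  Fanelli and Vega for the electromagnetic Schr\"odinger and wave
  equations. The virial identities and the construction of multipliers
  are replaced by a convexity argument for the $L^2$-norm of the
  solution on spheres. One argument covers both equations and all
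  dimensions $n\geq3$, under weaker smallness conditions. The Strichartz
  inequalities and the virial identities are recovered as consequences.
\end{abstract}

\subjclass[2020]{35J10, 35L05, 35Q41.}
\keywords{magnetic potentials, weak dispersive estimates, spherical
energies, Kato smoothing, Strichartz estimates}

\maketitle

\section{Introduction}\label{sec.intro}

Let $n\geq3$. Given $A:\R^n\to\R^n$ and $V:\R^n\to\R$, set
\[
  H=-\nabla_A^2+V,\qquad \nabla_A=\nabla-iA .
\]
This note deals with the Cauchy problems
\begin{align}
  iu_t-Hu&=0, & u(0)&=f,\label{eq.schro}\\
  u_{tt}+Hu&=0, & u(0)&=f,\quad u_t(0)=g.\label{eq.wave}
\end{align}

For $H=-\Delta$, weighted space-time $L^2$ bounds on the solutions go
back to Morawetz \cite{mor} and to \cite{cs,s,v}. Fanelli and Vega
\cite{FV} proved that they survive when the tangential part of the
magnetic field and the attractive part of the electric field are small.
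Their proof, which builds on \cite{pv,brv}, computes a double commutator
to obtain virial identities. It then inserts piecewise defined weights
with a signed distributional bi-Laplacian, optimizes a quadratic form
(separately for $n=3$ and $n\geq4$), and bounds the boundary terms by
interpolation. The multiplier method is also the basis of the later
works \cite{F,bvz,cac}. Our purpose is to show that these steps can be
avoided.

The standing assumptions are the following.

{\bf (H1)} $A\in L^2_{\rm loc}$, and $H_A=-\nabla_A^2$ is the
self-adjoint operator with form domain $\{f\in L^2:\nabla_Af\in L^2\}$.

{\bf (H2)} $V$ is $H_A$-bounded, with relative bound less than one.

{\bf (H3)} $H\geq0$, and $A,V$ are locally Lipschitz in
$\R^n\setminus\{0\}$.

The first two come from \cite{FV}; they give $H$ the same domain and form
domain as $H_A$. The third spells out what is tacit there, since the
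statements of \cite{FV} involve fractional powers of $H$, and the proofs
differentiate $A$ twice and $V$ once. We write
\[
  \|f\|_{\Hd^s}=\|H^{s/2}f\|_{L^2},\qquad
  E(0)=\tfrac12\|g\|_{L^2}^2+\tfrac12\|f\|_{\Hd^1}^2 .
\]

\begin{definition}
  Let $B_{ij}=\partial_jA^i-\partial_iA^j$ and $B_\tau=\frac x{|x|}B$,
  which is a field tangent to the spheres $|x|=r$. Let $V_r^\pm$ be the
  positive and negative parts of $V_r=\partial_rV$. We put
  \[
    W(r)=\operatorname*{ess\,sup}_{|x|=r}
    \Big(\frac r2|B_\tau|^2+V_r^+\Big),\qquad
    \mu=\frac{(n-1)(n-3)}4 .
  \]
\end{definition}

\subsection{Weak dispersive estimates}

Denote by $\nabla_A^r$ and $\nabla_A^\tau$ the radial and tangential parts
of $\nabla_A$. The quantities to be estimated are collected in
\begin{align*}
  N_R(u)={}&\frac1R\int_{|x|\leq R}|\nabla_Au|^2\,dx
  +\frac1{R^2}\int_{|x|=R}|u|^2\,d\sigma\\
  &+\int_{\R^n}\Big(\frac{|\nabla_A^\tau u|^2}{|x|}
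  +\mu\frac{|u|^2}{|x|^3}+V_r^-|u|^2\Big)\,dx .
\end{align*}

\begin{theorem}[Weak dispersion]\label{thm.main}
  Assume {\rm(H1)--(H3)} and
  \begin{equation}\label{eq.small}
    \int_0^\infty r^2W(r)\,dr<1\quad\text{if }n=3,\qquad
    \sup_{r>0}r^3W(r)<2\mu\quad\text{if }n\geq4 .
  \end{equation}
  There is $C>0$ such that, for all $f,g\in D(H)$ and $R>0$, the solution
  of \eqref{eq.schro} satisfies
  \begin{equation}\label{eq.mainS}
    \int_\R N_R(u(t))\,dt\leq C\|f\|_{\Hd^{1/2}}^2,
  \end{equation}
  and the solution of \eqref{eq.wave} satisfies
  \begin{gather}
    \int_\R N_R(u(t))\,dt\leq CE(0),\label{eq.mainW}\\
    \frac1R\int_\R\int_{|x|\leq R}|u_t|^2\,dx\,dt\leq CE(0)
    +\frac1R\int_\R\int_{|x|\leq2R}V^+|u|^2\,dx\,dt .\label{eq.ut}
  \end{gather}
  The last term is itself bounded by a multiple of $E(0)$ if
  $V\lesssim|x|^{-2}+|x|V_r^-$.
\end{theorem}

\begin{remark}
  This gives the weak dispersion theorems of
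  \cite[Theorems 1.9--1.12]{FV}, with the one correction described in
  Remark \ref{rem.ut}. With
  $|||F|||_\alpha=\int_0^\infty r^\alpha\sup_{|x|=r}|F|\,dr$, their
  hypothesis for $n=3$ is $|||B_\tau^2|||_3+|||V_r^+|||_2\leq\frac12$
  (misprinted in Theorem 1.11, whose proof uses this condition). For
  \eqref{eq.small} it is enough that
  \[
    \tfrac12|||B_\tau^2|||_3+|||V_r^+|||_2<1 .
  \]
  For $n\geq4$ they assume $|B_\tau|\leq C_1|x|^{-2}$,
  $V_r^+\leq C_2|x|^{-3}$ and $C_1^2+2C_2\leq\frac23(n-1)(n-3)$. For
  \eqref{eq.small} it is enough that $C_1^2+2C_2<(n-1)(n-3)$, the
  threshold found for resolvent estimates in \cite{F}. In particular, the
  stronger conclusions of \cite{FV} also hold when their conditions are
  equalities. No gauge condition is used.
\end{remark}

\begin{remark}\label{rem.ut}
  In \cite{FV} the bound \eqref{eq.ut} is stated without the last term.
  In that form it is false. Take $A=0$, $V=1$, a nonzero
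  $\varphi\in C_0^\infty(\{|x|<1\})$, and $u=e^{it\sqrt{1-\Delta}}f$ with
  $f=R^{-n/2}\varphi(x/R)$. As $R\to\infty$, $E(0)$ stays bounded, and
  Plancherel's theorem gives
  $\|e^{-it}u_t-if\|_{L^2}\leq C(1+|t|)R^{-2}$. So the times
  $0\leq t\leq cR^2$ alone contribute at least $c'R$ to the left hand
  side of \eqref{eq.ut}. The discrepancy comes from a term omitted in the
  virial identity for the wave equation; see Appendix \ref{sec.virial}.
\end{remark}

The idea of the proof is as follows. If $u$ has narrow spectral support,
then $b(r)=\|u\|_{L^2(|x|=r)}$ satisfies
\[
  bb''\geq (b')^2-\Lambda
\]
for a suitable constant $\Lambda$. If the slope of $b$ ever exceeded
$\sqrt\Lambda$, then $b$ would be convex from that point on, which is
impossible for $u\in L^2$. Hence $b\leq\sqrt\Lambda\,r$. The other
estimates follow by one integration in $r$, and time enters only through
Plancherel's theorem.

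Two of the ingredients are classical. The spherical energy $F$ of Lemma
\ref{lem.id} goes back to Kato \cite{k59}. It is used for resolvent
estimates in \cite{cv}, and in \cite{rt}, where it is coupled with the
spherical mass. The closest uses are \cite{cd,llst}, which treat repulsive
electric potentials by integrating $F$ against a chosen weight. The
passage from spectral intervals to space-time bounds is Kato's smoothness
criterion \cite{k66}; see \cite{da} for its use with magnetic wave
equations. What we have not found in the literature is the convexity
argument that takes the place of the weight.

\subsection{Strichartz estimates and virial identities}

The application given in \cite[Theorem 1.13]{FV} now holds under
\eqref{eq.small}.

\begin{theorem}[Strichartz for the wave equation]\label{thm.stri}
  In addition to the hypotheses of Theorem \ref{thm.main}, suppose that
  $\operatorname{div}A=0$, that $A\to0$ at infinity, and that
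  $|B|+|V|\lesssim\langle x\rangle^{-2-\eta}$ for some $\eta>0$. Let
  $\frac2p+\frac{n-1}q=\frac{n-1}2$, $2<p\leq\infty$, and
  $\sigma=\frac1q-\frac1p+\frac12$. Then the solution of \eqref{eq.wave}
  satisfies
  \[
    \|u\|_{L^p_t\dot H^\sigma_q}\lesssim\|f\|_{\Hd^1}+\|g\|_{L^2}.
  \]
\end{theorem}

The normalization $A\to0$ is implicit in \cite{FV}; for a constant
$A\neq0$ the estimate fails at $p=\infty$. The virial identities play no
role in our proofs, but we derive them in Appendix \ref{sec.virial} from
the computation of the next section.

\section{An identity on spheres}\label{sec.id}

Let $S=S^{n-1}$ and $k=\frac{n-1}2$, so that $\mu=k(k-1)$. To a function
$u$ on $\R^n$ we associate
\[
  v(r,\omega)=r^ku(r\omega),\qquad a(r)=\|v\|^2=\int_{|x|=r}|u|^2\,d\sigma .
\]
Here $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(S)$, while
$\|v\|_{L^2}^2=\int_0^\infty\|v\|^2dr=\|u\|_{L^2}^2$. The covariant
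derivatives on $(0,\infty)\times S$ are
\[
  v'=(\partial_r-i\omega\cdot A)v,\qquad Dv=(\nabla_S-irA^\tau)v,
\]
where $A^\tau$ is the tangential part of $A$. On functions of $r$ alone a
prime is the ordinary derivative, so that
$\langle v,z\rangle'=\langle v',z\rangle+\langle v,z'\rangle$. We have
\begin{equation}\label{eq.polar}
  \begin{aligned}
  \int_{|x|=r}|\nabla_A^\tau u|^2\,d\sigma&=\frac{\|Dv\|^2}{r^2},\\
  \int_{|x|=r}|\nabla_A^ru|^2\,d\sigma&=\Big\|v'-\frac krv\Big\|^2
  =\|v'\|^2+\frac{\mu a}{r^2}-\Big(\frac{ka}r\Big)' .
  \end{aligned}
\end{equation}
For each $r$ define
\[
  \ell(v,z)=\frac{\langle Dv,Dz\rangle+\mu\langle v,z\rangle}{r^2}
  +\langle Vv,z\rangle,\qquad \ell(v)=\ell(v,v).
\]

We use the diamagnetic inequalities, valid for $A\in L^2_{\rm loc}$
(see \cite{si,CFKS}):
\begin{equation}\label{eq.dia}
  |\nabla|u||\leq|\nabla_Au|,\qquad
  |(1+H_A)^{-1}f|\leq(1-\Delta)^{-1}|f| .
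\end{equation}
If $u$ is in the form domain, the first one and Hardy's inequality give
$v/r\in L^2$. Hence $v'\in L^2$, and $a/r\to0$ at $0$ and at $\infty$. By
\eqref{eq.polar},
\begin{equation}\label{eq.form}
  \|u\|_{\Hd^1}^2=\int_0^\infty\big(\|v'\|^2+\ell(v)\big)\,dr .
\end{equation}
If $u\in D(H)$, then $u\in H^2_{\rm loc}(\R^n\setminus\{0\})$ by elliptic
regularity. If $h$ is associated to $(H-\lambda)u$, $\lambda\in\R$, then
for almost every $r$
\begin{equation}\label{eq.ode}
  -\langle v'',z\rangle+\ell(v,z)-\lambda\langle v,z\rangle
  =\langle h,z\rangle,\qquad z\in H^1(S).
\end{equation}

Assumption \eqref{eq.small} is used only through the next lemma. Put
\[
  m=\frac{\|Dv\|^2+\mu a}{r^3}+\langle V_r^-v,v\rangle,
\]
so that $\int_0^\infty m\,dr$ is the last integral in $N_R(u)$.

\begin{lemma}\label{lem.rep}
  There are $\delta>0$ and $\rho(r)\geq0$, with
  $\kappa:=\int_0^\infty r^2\rho\,dr<1$ and with $\rho=0$ if $n\geq4$,
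  such that whenever $v,v'\in H^1_{\rm loc}((0,\infty)\times S)$,
  \[
    w:=2\Re\,\ell(v,v')-\frac d{dr}\ell(v)\geq\delta m-\rho a .
  \]
\end{lemma}

\begin{proof}
  Since $\partial_r(rA^\tau)-\nabla_S(\omega\cdot A)=-rB_\tau$, we have
  $(Dv)'=Dv'+irB_\tau v$. Differentiating $\ell(v)$ therefore gives
  \begin{equation}\label{eq.w}
    w=\frac2{r^3}\big(\|Dv\|^2+\mu a\big)-\langle V_rv,v\rangle
    +\frac2r\Im\langle B_\tau v,Dv\rangle .
  \end{equation}
  For $0<\delta<1$ the last term is at most
  $\frac{2-\delta}{r^3}\|Dv\|^2+\frac r{2-\delta}\|B_\tau v\|^2$ in
  absolute value. Thus $w\geq\delta m-\rho a$ with
  \[
    \rho=\Big(\frac{2W}{2-\delta}-\frac{(2-\delta)\mu}{r^3}\Big)^+ .
  \]
  By \eqref{eq.small}, this $\rho$ has the required properties when
  $\delta$ is small.
\end{proof}

\begin{lemma}\label{lem.id}
  Let $u\in D(H)$, and suppose that $(H-\lambda)u$ is in the form domain.
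  Then, for almost every $r$,
  \begin{equation}\label{eq.id}
    2\|v'\|^2-\frac12a''+\int_r^\infty w
    =\Re\int_r^\infty\big(\langle h,v'\rangle-\langle h',v\rangle\big).
  \end{equation}
\end{lemma}

\begin{proof}
  Let $F=\|v'\|^2-\ell(v)+\lambda a$. Taking $z=v'$ and $z=v$ in
  \eqref{eq.ode} gives
  \begin{equation}\label{eq.two}
    F'=w-2\Re\langle h,v'\rangle,\qquad
    2\|v'\|^2-\tfrac12a''=F+\Re\langle h,v\rangle .
  \end{equation}
  By Lemma \ref{lem.rep}, $F'$ is bounded below by a function integrable
  at infinity, so $F$ has a limit there. The limit is $0$ because
  $F\in L^1$. Hence $F=\int_r^\infty(2\Re\langle h,v'\rangle-w)$. Insert
  this and
  $\langle h,v\rangle=-\int_r^\infty(\langle h',v\rangle+\langle h,v'\rangle)$
  in the second formula of \eqref{eq.two}.
\end{proof}

Finally, for $u$ in the form domain we have
\begin{equation}\label{eq.hardy}
  \tfrac14\big\|u/|x|\big\|_{L^2}^2\leq\|v'\|_{L^2}^2\leq2\|u\|_{\Hd^1}^2 .
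\end{equation}
The first inequality is Hardy's on the half-line. The second is immediate
from \eqref{eq.form} if $V\geq0$, and is proved in general in Appendix
\ref{sec.hardy}.

\section{Proof of the smoothing estimates}\label{sec.smoo}

\subsection{A stationary estimate}

\begin{proposition}\label{prop.stat}
  Let $\lambda,\epsilon>0$, and let $u$ be in the range of
  $\one_{[\lambda-\epsilon,\lambda]}(H)$. Then
  \[
    N_R(u)\leq C\epsilon\sqrt\lambda\,\|u\|_{L^2}^2,\qquad R>0,
  \]
  where $C$ depends only on $n,\delta,\kappa$.
\end{proposition}

\begin{proof}
  By the spectral theorem and \eqref{eq.hardy},
  \[
    \|h\|_{L^2}\leq\epsilon\|u\|_{L^2},\qquad
    \|v'\|_{L^2}\leq\sqrt{2\lambda}\,\|u\|_{L^2},\qquad
    \|h'\|_{L^2}\leq\epsilon\sqrt{2\lambda}\,\|u\|_{L^2}.
  \]
  So the right hand side of \eqref{eq.id} is at most
  $M=3\epsilon\sqrt\lambda\,\|u\|_{L^2}^2$, and Lemma \ref{lem.rep} yields
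  \begin{equation}\label{eq.key}
    2\|v'\|^2+\delta\int_r^\infty m\leq\Lambda+\frac12a'',
    \qquad \Lambda:=M+\int_0^\infty\rho a\,dr .
  \end{equation}
  The constant $\Lambda$ is finite. Indeed $\rho=0$ if $n\geq4$, and if
  $n=3$ then $u$ is bounded by \eqref{eq.dia}, so that $a=O(r^2)$.

  {\bf Step 1: convexity.} Let $b=\sqrt a$. Where $b>0$ we have
  $|b'|\leq\|v'\|$ and $\frac12a''=bb''+(b')^2$, so \eqref{eq.key} gives
  \[
    bb''\geq(b')^2-\Lambda\qquad\text{a.e.}
  \]
  Suppose that $b>0$ and $b'>\sqrt\Lambda$ at some point. As long as these
  inequalities hold, both $b$ and $b'$ increase, so they hold forever.
  This contradicts $\int b^2dr<\infty$. Hence $b'\leq\sqrt\Lambda$
  wherever $b>0$. Since $b(0^+)=0$, we get
  \begin{equation}\label{eq.a}
    a\leq\Lambda r^2,\qquad \tfrac12a'\leq\Lambda r .
  \end{equation}
  Inserting the first bound in the definition of $\Lambda$ gives
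  $\Lambda\leq M+\kappa\Lambda$, that is, $\Lambda\leq M/(1-\kappa)$.

  {\bf Step 2: integration.} Since $a\geq0=a(0^+)$, there are $r_j\to0$
  with $a'(r_j)\geq0$. Integrate \eqref{eq.key} over $(r_j,R)$, use
  \eqref{eq.a}, and let $j\to\infty$:
  \[
    2\int_0^R\|v'\|^2\,dr+\delta\int_0^\infty\min(r,R)\,m\,dr
    \leq2\Lambda R .
  \]
  Thus $\int_0^R\|v'\|^2\leq\Lambda R$. Dividing by $R$ and letting
  $R\to0$, we also get $\int_0^\infty m\leq2\Lambda/\delta$. By
  \eqref{eq.polar},
  \[
    \int_{|x|=r}|\nabla_Au|^2\,d\sigma\leq2\|v'\|^2+\frac{2k^2a}{r^2}+rm .
  \]
  Together with \eqref{eq.a}, these bounds give $N_R(u)\leq C\Lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

By \eqref{eq.hardy}, $H$ is injective. So if we truncate the data by
$\one_{[1/j,j]}(H)$, the solutions converge in the form norm at each time.
By Fatou's lemma, it suffices to prove \eqref{eq.mainS} and
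\eqref{eq.mainW} for truncated data. On such functions $N_R$ is a bounded
nonnegative quadratic form, by Proposition \ref{prop.stat}.

Let $(K,s)$ be either $(H,\frac12)$ or $(\sqrt H,2)$, and set
$f_\tau=\one_{[\tau-\epsilon,\tau]}(K)f$. Then
\[
  N_R(f_\tau)\leq C\epsilon\tau^s\|f_\tau\|_{L^2}^2,\qquad\tau>0 .
\]
In the second case this is Proposition \ref{prop.stat} for the interval
$[\tau^2-2\epsilon\tau,\tau^2]$. The spectral theorem gives
\[
  \int_0^\infty e^{it\tau}f_\tau\,d\tau
  =\frac{e^{i\epsilon t}-1}{it}\,e^{itK}f .
\]
Therefore, by Plancherel's theorem,
\[
  \int_\R\Big|\frac{e^{i\epsilon t}-1}{\epsilon t}\Big|^2N_R(e^{itK}f)\,dt
  =\frac{2\pi}{\epsilon^2}\int_0^\infty N_R(f_\tau)\,d\tau
  \leq C\|(K+\epsilon)^{s/2}f\|_{L^2}^2 .
\]
Letting $\epsilon\to0$ we obtain
$\int_\R N_R(e^{\pm itK}f)\,dt\leq C\|K^{s/2}f\|_{L^2}^2$. For $K=H$ this
is \eqref{eq.mainS}. For $K=\sqrt H$ it gives \eqref{eq.mainW}, because the
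solution of \eqref{eq.wave} is $e^{itK}f_++e^{-itK}f_-$ with
$f_\pm=\frac12(f\mp iK^{-1}g)$.

It remains to estimate $u_t$. Integrating the spherical term of
\eqref{eq.mainW} in the radius gives
\begin{equation}\label{eq.loc}
  \int_\R\int_{|x|\leq R}\Big(|\nabla_Au|^2+\frac{|u|^2}{|x|^2}\Big)
  \,dx\,dt\leq CRE(0).
\end{equation}
Let $\chi=\min(1,(2-|x|/R)^+)$. By the equation,
\[
  \int\chi|u_t|^2=\frac d{dt}\Re\int\chi u_t\overline u
  +\int\chi\big(|\nabla_Au|^2+V|u|^2\big)
  +\Re\int\overline u\,\nabla\chi\cdot\nabla_Au .
\]
Integrate over $[-T,T]$. The boundary terms are bounded by
$2R\|u_t\|_{L^2}\|u/|x|\|_{L^2}\leq CRE(0)$, by \eqref{eq.hardy} and
conservation of energy. Since $|\nabla\chi|\leq2/|x|$, the other terms
without $V$ are controlled by \eqref{eq.loc}. This proves \eqref{eq.ut}.
The last assertion of the theorem follows from \eqref{eq.loc} and the term
$V_r^-|u|^2$ in \eqref{eq.mainW}. \qed

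\section{Strichartz estimates for the wave equation}\label{sec.stri}

We deduce Theorem \ref{thm.stri} by the standard perturbative argument, as
in \cite{FV}. We may assume $\eta<1$. Since
$\Delta A^i=\sum_j\partial_jB_{ij}$ and $A\to0$, we have
$|A|\lesssim|x|^{1-n}*|B|\lesssim\langle x\rangle^{-1-\eta}$. Then
\eqref{eq.hardy} gives $\|\nabla f\|_{L^2}\lesssim\|f\|_{\Hd^1}$. Moreover
\[
  u_{tt}-\Delta u=G:=-2iA\cdot\nabla_Au+(|A|^2-V)u .
\]
Put $\gamma=\langle x\rangle^{(1+\eta)/2}$. Then
$|\gamma G|\lesssim\gamma^{-1}(|\nabla_Au|+|u|/|x|)$, and summing
\eqref{eq.loc} over dyadic $R\geq1$ shows that
$\|\gamma G\|_{L^2L^2}^2\lesssim E(0)$.

With $K_0=\sqrt{-\Delta}$, the free waves satisfy
\[
  \|K_0^{-1}e^{\pm itK_0}\varphi\|_{L^p\dot H^\sigma_q}
  \lesssim\|\varphi\|_{L^2},\qquad
  \|\gamma^{-1}e^{\pm itK_0}\varphi\|_{L^2L^2}\lesssim\|\varphi\|_{L^2}.
\]
The first bound is the free Strichartz estimate \cite{gv,kt}. The second
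is \eqref{eq.ut} for $A=V=0$, summed dyadically. Composing the first with
the dual of the second, we get
\[
  \Big\|\int_\R K_0^{-1}\sin((t-t')K_0)\,G(t')\,dt'
  \Big\|_{L^p\dot H^\sigma_q}\lesssim\|\gamma G\|_{L^2L^2}.
\]
By the Christ--Kiselev lemma \cite{ck}, an integral operator bounded from
$L^2(\R;X)$ to $L^p(\R;Y)$ with $p>2$ stays bounded when its kernel is
restricted to $t'<t$, or to $t'>t$. So we may replace $\int_\R$ by
$\int_0^t$, and Duhamel's formula finishes the proof. \qed

\appendix

\section{A Hardy-type inequality for $H$}\label{sec.hardy}

We prove the second inequality in \eqref{eq.hardy}. Fix $r_0$ with
$v(r_0)\in H^1(S)$, and extend this function along rays by
\[
  z(r,\omega)=v(r_0,\omega)\exp\Big(i\int_{r_0}^r\omega\cdot A(s\omega)\,ds\Big).
\]
Then $z'=0$ and $\|z\|^2=a(r_0)$. Lemma \ref{lem.rep} applied to $z$ gives,
for $r\geq r_0$,
\[
  \ell(z)(r)\leq c:=\ell(v)(r_0)+a(r_0)\int_{r_0}^\infty\rho .
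\]
Take a real nonzero $\chi\in C_0^\infty(1,2)$, and apply \eqref{eq.form}
and $H\geq0$ to $\chi(r/j)z$. We get $0\leq O(1/j)+cj\int\chi^2$ as
$j\to\infty$, so $c\geq0$. Thus $\ell(v)\geq-a\int_r^\infty\rho$ for almost
every $r$. Since $a(r)\leq r\|v'\|_{L^2}^2$ by Cauchy--Schwarz,
\eqref{eq.form} gives
\[
  \|u\|_{\Hd^1}^2\geq\|v'\|_{L^2}^2
  \Big(1-\int_0^\infty r\int_r^\infty\rho(s)\,ds\,dr\Big)
  =\Big(1-\frac\kappa2\Big)\|v'\|_{L^2}^2\geq\frac12\|v'\|_{L^2}^2 . \qed
\]

\section{The virial identities}\label{sec.virial}

Formulas \eqref{eq.w} and \eqref{eq.two} are local in $r$ and need no sign
or smallness condition. They contain the identities of
\cite[Theorems 1.2 and 1.3]{FV}. No class of multipliers is specified
there; we take $\phi,\Psi$ real, smooth, radial, and constant near $0$ and
near $\infty$.

The antisymmetric operator $T=2\nabla\phi\cdot\nabla_A+\Delta\phi$ acts on
$v$ as $2\phi'v'+\phi''v$. By \eqref{eq.two} with $\lambda=0$, for
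$u\in D(H)$,
\begin{align*}
  Q(u):=\Re(Hu,Tu)_{L^2}
  &=\int_0^\infty\Big(\phi'(w-F')
  +\phi''\big(2\|v'\|^2-\tfrac12a''-F\big)\Big)dr\\
  &=\int_0^\infty\big(\phi'w+2\phi''\|v'\|^2-\tfrac12\phi^{(4)}a\big)\,dr .
\end{align*}
Now use \eqref{eq.polar}, \eqref{eq.w} and
$\Delta^2\phi=\phi^{(4)}+\frac{4k}r\phi'''+\frac{4\mu}{r^2}\phi''
-\frac{4\mu}{r^3}\phi'$. This gives
\begin{align*}
  Q(u)=\int_{\R^n}\Big(&2\phi''|\nabla_A^ru|^2
  +\frac{2\phi'}{|x|}|\nabla_A^\tau u|^2-\frac12|u|^2\Delta^2\phi\\
  &-\phi'V_r|u|^2
  +2\phi'\,\Im\big(uB_\tau\cdot\overline{\nabla_Au}\big)\Big)\,dx .
\end{align*}
For \eqref{eq.schro}, the function $\Theta_S=\int\phi|u|^2$ has derivative
$\Im(Tu,u)_{L^2}$, so $\ddot\Theta_S=2Q(u)$. For \eqref{eq.wave}, the
function
\[
  \Theta_W=\int\phi\big(|u_t|^2+|\nabla_Au|^2+V|u|^2\big)
  +\int\big(\Psi-\tfrac12\Delta\phi\big)|u|^2
\]
has derivative $\Re((2\Psi-T)u,u_t)_{L^2}$, so
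\[
  \ddot\Theta_W=Q(u)+2\int\Psi\big(|u_t|^2-|\nabla_Au|^2-V|u|^2\big)
  +\int|u|^2\Delta\Psi .
\]
These are the identities of \cite{FV}, except that the term
$-2\int\Psi V|u|^2$ is missing there.

\begin{thebibliography}{99}

\bibitem{brv} J.~A. Barcel\'o, A. Ruiz and L. Vega, Some dispersive
estimates for Schr\"odinger equations with repulsive potentials,
\emph{J. Funct. Anal.} \textbf{236} (2006), 1--24.

\bibitem{bvz} J.~A. Barcel\'o, L. Vega and M. Zubeldia, The forward problem
for the electromagnetic Helmholtz equation with critical singularities,
\emph{Adv. Math.} \textbf{240} (2013), 636--671.

\bibitem{cac} F. Cacciafesta, Smoothing estimates for variable coefficients
Schr\"odinger equation with electromagnetic potentials, arXiv:1206.5177.

\bibitem{cv} F. Cardoso and G. Vodev, Uniform estimates of the resolvent of
the Laplace--Beltrami operator on infinite volume Riemannian manifolds II,
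\emph{Ann. Henri Poincar\'e} \textbf{3} (2002), 673--691.

\bibitem{ck} M. Christ and A. Kiselev, Maximal functions associated to
filtrations, \emph{J. Funct. Anal.} \textbf{179} (2001), 409--425.

\bibitem{cd} T.~J. Christiansen and K. Datchev, Resolvent estimates on
asymptotically cylindrical manifolds and on the half line,
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{54} (2021), 1051--1088.

\bibitem{cs} P. Constantin and J.-C. Saut, Local smoothing properties of
dispersive equations, \emph{J. Amer. Math. Soc.} \textbf{1} (1988),
413--439.

\bibitem{CFKS} H.~L. Cycon, R.~G. Froese, W. Kirsch and B. Simon,
\emph{Schr\"odinger Operators}, Springer, Berlin, 1987.

\bibitem{da} P. D'Ancona, Kato smoothing and Strichartz estimates for wave
equations with magnetic potentials, \emph{Comm. Math. Phys.} \textbf{335}
(2015), 1--16.

\bibitem{F} L. Fanelli, Non-trapping magnetic fields and Morrey--Campanato
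estimates for Schr\"odinger operators, \emph{J. Math. Anal. Appl.}
\textbf{357} (2009), 1--14.

\bibitem{FV} L. Fanelli and L. Vega, Magnetic virial identities, weak
dispersion and Strichartz inequalities, \emph{Math. Ann.} \textbf{344}
(2009), 249--278. Statements are quoted from arXiv:0806.0778.

\bibitem{gv} J. Ginibre and G. Velo, Generalized Strichartz inequalities
for the wave equation, \emph{J. Funct. Anal.} \textbf{133} (1995), 50--68.

\bibitem{k59} T. Kato, Growth properties of solutions of the reduced wave
equation with a variable coefficient, \emph{Comm. Pure Appl. Math.}
\textbf{12} (1959), 403--425.

\bibitem{k66} T. Kato, Wave operators and similarity for some
non-selfadjoint operators, \emph{Math. Ann.} \textbf{162} (1966), 258--279.

\bibitem{kt} M. Keel and T. Tao, Endpoint Strichartz estimates,
\emph{Amer. J. Math.} \textbf{120} (1998), 955--980.

\bibitem{llst} A. Larra\'in-Hubach, Y. Li, J. Shapiro and J. Tiller,
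Resolvent bounds for repulsive potentials, arXiv:2502.05614.

\bibitem{mor} C.~S. Morawetz, Time decay for the nonlinear Klein--Gordon
equation, \emph{Proc. Roy. Soc. London A} \textbf{306} (1968), 291--296.

\bibitem{pv} B. Perthame and L. Vega, Morrey--Campanato estimates for
Helmholtz equations, \emph{J. Funct. Anal.} \textbf{164} (1999), 340--355.

\bibitem{rt} I. Rodnianski and T. Tao, Effective limiting absorption
principles, and applications, \emph{Comm. Math. Phys.} \textbf{333} (2015),
1--95.

\bibitem{si} B. Simon, Maximal and minimal Schr\"odinger forms,
\emph{J. Operator Theory} \textbf{1} (1979), 37--47.

\bibitem{s} P. Sj\"olin, Regularity of solutions to the Schr\"odinger
equation, \emph{Duke Math. J.} \textbf{55} (1987), 699--715.

\bibitem{v} L. Vega, Schr\"odinger equations: pointwise convergence to the
initial data, \emph{Proc. Amer. Math. Soc.} \textbf{102} (1988), 874--878.

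\end{thebibliography}

\end{document}
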